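\documentclass[reqno,11pt]{amsart}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\I}{\mathcal{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Icr}{\mathcal{I}^{\rm cr}}
\newcommand{\Wc}{\overline{W}^{\rm c}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\weakly}{\rightharpoonup}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sl}{Sl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Id}{Id}

\title[Incompressible elastic strings]{Incompressible elastic strings:\\ sharp scaling ranges, injectivity, and the critical limit}
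\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the $\Gamma$-limit, for vanishing thickness $\eps$, of the elastic energy of an incompressible tube divided by $\eps^\alpha$, where $0\le\alpha<2$. Engl and Kreisbeck derived string models for densities of quadratic growth if $\alpha<\frac12$, and for a single quadratic well if $\alpha\ge\frac12$. We prove that these models hold for all $\alpha<1$ with no upper growth bound and no assumption on the wells. They hold for all $\alpha<2$ if the density is also frame-indifferent and smooth near its zeros. In both cases the recovery sequences are smooth volume-preserving embeddings. The exponent $1$ is sharp. At $\alpha=1$ we identify the $\Gamma$-limit for every density of quadratic growth: it is a total variation with respect to a transition cost between cross-section profiles. For $\alpha>1$ the $\Gamma$-limit need not exist.
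\end{abstract}

\maketitle

\section{Introduction}

Preservation of volume, non-interpenetration of matter and finite extensibility all enter nonlinear elasticity as nonconvex constraints on the deformation. In a $\Gamma$-convergence analysis, such constraints exclude most standard constructions for the upper bound. It is then often unclear whether a hypothesis is needed for the limit model or only for its proof.

The variational derivation of theories for thin bodies begins with the string model of Acerbi, Buttazzo \& Percivale \cite{ABP}. Scardia \cite{Sca} treated the scalings between strings and rods for single-well densities. Incompressible membranes were derived by Trabelsi \cite{Tra} and Conti \& Dolzmann \cite{CD}; see \cite{MR,NPP} for recent work on membranes with determinant constraints. Incompressible strings and rods were derived by Engl \& Kreisbeck \cite{EK1,EK2}. Global injectivity has been studied for plates in \cite{OR}, and for the reduction from two dimensions to one in \cite{BCHK}. For compressible rods with two wells, Mora \& M\"uller \cite{MM} identified the $\Gamma$-limit at the energy scale of a phase interface; see also \cite{MP}.

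Our subject is the $3$d-$1$d problem of \cite{EK1}. We find the exact range of scalings in which its string models hold regardless of the wells, show that injectivity costs nothing in this range, and determine the limit at the endpoint.

\subsection{Problem formulation}
Let $L>0$, let $\omega\subset\R^2$ be a bounded Lipschitz domain containing the origin, and set $\Omega=(0,L)\times\omega$. After the cross section is stretched to unit size, the scaled energy of the tube $(0,L)\times\eps\omega$ is
\[
\I_\eps^\alpha(u)=\frac1{\eps^\alpha}\int_\Omega W(\nabla^\eps u)\dd x,\qquad \nabla^\eps u=\bigl(\partial_1u\,|\,\tfrac1\eps\partial_2u\,|\,\tfrac1\eps\partial_3u\bigr),\qquad u\in H^1(\Omega;\R^3).
\]
Throughout, the density $W:\R^{3\times3}\to[0,\infty]$ is infinite outside $\Sl(3)=\{F:\det F=1\}$. We write
\[
D=\{W<\infty\},\qquad K=\{W=0\},\qquad \overline W(\xi)=\inf\{W(F):Fe_1=\xi\}.
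\]
A superscript ${\rm c}$ denotes a convex hull or a convex envelope. The string models of \cite{EK1} are
\[
\I^0(u)=|\omega|\int_0^L\Wc(u')\dd x_1,\qquad
\I^+(u)=\begin{cases}0&\text{if }u'\in(Ke_1)^{\rm c}\text{ a.e.},\\ \infty&\text{otherwise},\end{cases}
\]
for $u\in H^1(0,L;\R^3)$. All limit functionals are extended by $\infty$ to the rest of $H^1(\Omega;\R^3)$.

Suppose that $W=W_0$ on $\Sl(3)$, where $W_0$ is continuous on $\R^{3\times3}$ and has two-sided quadratic growth. By \cite[Theorems 3.1 and 4.1]{EK1}, the $\Gamma$-limit of $(\I^\alpha_\eps)_\eps$ is $\I^0$ for $\alpha=0$ and $\I^+$ for $0<\alpha<\frac12$. It is $\I^+$ for $\frac12\le\alpha<2$ if, in addition, $W_0$ is comparable to $\dist^2(\cdot,\SO(3))$. To our knowledge, these are the best results available. Without the determinant constraint, $\frac12$ can be replaced by $1$ \cite[Remark 4.2\,c)]{EK1}.

The recovery sequences in \cite{EK1} need not be injective. We will construct ours in the class of volume-preserving embeddings,
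\[
\A_\eps=\{u\in C^\infty(\overline\Omega;\R^3):\ u\text{ is injective and }\det\nabla^\eps u=1\}.
\]

\subsection{Statement of the main results}
Let $W$ be lower semicontinuous and coercive. The precise hypotheses are listed in Section~\ref{sec:hyp}.

\smallskip
\emph{The range $0\le\alpha<1$} (Theorem~\ref{thm:sub}). Suppose that $D$ is connected and open in $\Sl(3)$, and that $W$ is locally bounded on $D$. Then the $\Gamma$-limit is $\I^0$ for $\alpha=0$ and $\I^+$ for $0<\alpha<1$, with recovery sequences in $\A_\eps$. This allows arbitrary wells and arbitrarily fast growth. In particular, it covers the Mooney--Rivlin and Gent models of rubber, which violate the growth assumption of \cite{EK1}.

\smallskip
\emph{The critical exponent $\alpha=1$} (Theorem~\ref{thm:crit}). If $W$ has quadratic growth on $\Sl(3)$, then the $\Gamma$-limit exists and equals
\[
\Icr(u)=\min\bigl\{\Var(\sigma):\ u'(t)\in\Xi(\sigma(t))\text{ for a.e. }t\in(0,L)\bigr\}.
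\]
Here $\sigma(t)$ is a cross-section profile, $\Xi(\sigma(t))$ is the set of slopes that this profile sustains at no cost, and the variation is measured by the energy needed to change the profile. Nothing is assumed about $K$.

\smallskip
\emph{The range $1\le\alpha<2$} (Theorem~\ref{thm:super}). If $W$ is frame-indifferent and of class $C^2$ on $\Sl(3)$ near $K$, then the $\Gamma$-limit is again $\I^+$, with recovery sequences in $\A_\eps$. Any number of wells is allowed.

\smallskip
\emph{Sharpness} (Theorem~\ref{thm:sharp}). For $\alpha\ge1$, neither frame-indifference nor regularity at the wells can be dropped from the last statement, and injectivity can cost energy. There is also a frame-indifferent single-well density of quadratic growth for which the $\Gamma$-limit does not exist for any $\alpha\in(1,2)$.

\smallskip
Theorems~\ref{thm:sub} and~\ref{thm:super} contain both main theorems of \cite{EK1}. For the continuous densities of quadratic growth considered there, the picture is as follows: the string models always hold for $\alpha<1$, the limit at $\alpha=1$ is always $\Icr$, and no general limit theorem is possible for $1<\alpha<2$. Two questions at $\alpha=1$ are left open. We do not identify the limit for general densities of superquadratic growth, nor the general limit of the energies restricted to $\A_\eps$.

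\subsection{Approach and techniques}
As in \cite{CD,EK1}, we enforce the determinant constraint by an inner perturbation. For a tube around a framed curve, the differential equation for this perturbation has an explicit solution. Its error is of order $\eps/\ell$ when the frame varies on the scale $\ell$. We can therefore take $\ell\sim\eps$, whereas \cite{EK1} needs $\ell\gg\eps^{1/2}$. Injectivity comes from a quantitative form of Whitney's generic projection argument, which separates overlapping strands by a distance of order $\ell$.

At $\alpha=1$ we regard $x_1/\eps$ as time and the deformed cross section as a state. The transition cost is modelled on Ma\~n\'e's action potential \cite{CI}. Related ideas for one-dimensional problems on long intervals appear in \cite{LM}, and transition costs between the wells of a rod appear in \cite{MM}. We glue deformations with a theorem of Koumatos, Rindler \& Wiedemann \cite{KRW}, and we pass between different sequences of thicknesses with Maurey's sampling argument \cite{Pis}.

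\section{Preliminaries}

\subsection{Notation}
We write $x=(x_1,\tilde x)$ and identify functions on $(0,L)$ with functions on $\Omega$ that do not depend on $\tilde x$. Matrices carry the Frobenius norm, and $\delta(F)=\dist(F,\SO(3))$. We always take $\eps\le1$. The term $\Gamma$-convergence refers to weak sequential convergence in $H^1(\Omega;\R^3)$, along every sequence $\eps\to0$. Constants $C$ may change from line to line.

Let $Z_T=(0,T)\times\omega$. The \emph{blow-up} of $u\in H^1(\Omega;\R^3)$ is $w(y)=\eps^{-1}u(\eps y_1,\tilde y)$ for $y\in Z_{L/\eps}$. It satisfies
\begin{equation}\label{blow}
\nabla w(y)=\nabla^\eps u(\eps y_1,\tilde y),\qquad \I^1_\eps(u)=\int_{Z_{L/\eps}}W(\nabla w)\dd y.
\end{equation}

\subsection{Hypotheses and properties of $W$ and $\overline W$}\label{sec:hyp}
We use the following conditions.
\begin{itemize}
\item[(A1)] $W$ is lower semicontinuous, and $|F|^2\le c_0(1+W(F))$ for all $F$ and some $c_0>0$.
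\item[(A2)] $D$ is nonempty, connected and relatively open in $\Sl(3)$, and $W$ is bounded on compact subsets of $D$.
\item[(A3)] $W(F)\le C(1+|F|^2)$ for all $F\in\Sl(3)$.
\item[(A4)] There are $q>0$ and $U\in K$ with $|Ue_1|=\max_{F\in K}|Fe_1|$ such that
\[
W(F)\le C\dist^q(F,\SO(3)U)\qquad\text{for all $F\in\Sl(3)$ near $\SO(3)U$.}
\]
\end{itemize}

\begin{remark}\label{rem:hyp}
a) Condition (A3) implies (A2). The densities of \cite{EK1} satisfy (A1) and (A3). Those comparable to $\delta^2$ also satisfy (A4) with $q=2$.

b) Under (A1), the set $K$ is compact. If $K\ne\emptyset$ and $W$ is frame-indifferent and of class $C^2$ on $\Sl(3)$ near $K$, then Taylor's formula gives (A4) with $q=2$.

c) The Mooney--Rivlin density $a(|F|^2-3)+b(|F^{-1}|^2-3)$ with $a,b>0$ has quartic growth on $\Sl(3)$. The Gent density $-a\log(1-(|F|^2-3)/b)$ is finite only where $|F|^2<3+b$. Both satisfy (A1), (A2) and (A4) with $q=2$.
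\end{remark}

The next lemma collects standard facts about relaxation.

\begin{lemma}\label{lem:relax}
Let $W$ satisfy (A1).

a) The function $\Wc$ is lower semicontinuous. Wherever it is finite,
\begin{equation}\label{cara}
\Wc(\xi)=\min\Bigl\{\sum_{i=1}^4\lambda_iW(F_i):\ \lambda_i\ge0,\ \sum_{i=1}^4\lambda_i=1,\ \sum_{i=1}^4\lambda_iF_ie_1=\xi\Bigr\}.
\end{equation}
In particular, its zero set is $(Ke_1)^{\rm c}$.

b) If $\I^0(u)<\infty$, there are piecewise constant maps $F_j:(0,L)\to D$ and functions $u_j$ such that $u_j'=F_je_1$, $u_j\to u$ uniformly, and $|\omega|\int_0^LW(F_j)\dd x_1\le\I^0(u)$.
\end{lemma}

\begin{proof}
a) By Carath\'eodory's theorem, \eqref{cara} holds with an infimum. Let $\xi_k\to\xi$, and let $(\lambda_i^k,F_i^k)$ be admissible for $\xi_k$ with $\sum_i\lambda_i^kW(F_i^k)\to m<\infty$. We may assume $\lambda_i^k\to\lambda_i$. By (A1), $\lambda_i^k|F_i^k|^2$ is bounded. Hence $\lambda_i^kF_i^k\to0$ if $\lambda_i=0$, while $F_i^k$ converges along a subsequence if $\lambda_i>0$. The limit is admissible for $\xi$ and has value at most $m$. This proves both attainment and lower semicontinuity.

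b) Divide $(0,L)$ into $j$ equal intervals. On each of them, apply \eqref{cara} to the mean value of $u'$, and let $F_j$ take the optimal values on subintervals of relative lengths $\lambda_i$. Jensen's inequality gives the energy bound. The primitives with $u_j(0)=u(0)$ agree with $u$ at the nodes and are bounded in $H^1$, so they converge uniformly.
\end{proof}

\begin{remark}\label{rem:diag}
For $\alpha\ge0$, (A1) gives
\begin{equation}\label{coerc}
\|\nabla u\|_{L^2}^2\le\|\nabla^\eps u\|_{L^2}^2\le c_0\bigl(|\Omega|+\I^\alpha_\eps(u)\bigr).
\end{equation}
Thus a sequence of bounded energy that converges in $L^2$ converges weakly in $H^1$. To prove an upper bound $m$ at $u$, it therefore suffices to find maps $u_{j,\eps}$ with
\[
\lim_{j\to\infty}\limsup_{\eps\to0}\|u_{j,\eps}-u\|_{L^2}=0,\qquad\limsup_{j\to\infty}\limsup_{\eps\to0}\I_\eps^\alpha(u_{j,\eps})\le m,
\]
and to pass to a diagonal sequence $j=j(\eps)$.
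\end{remark}

\subsection{Technical tools}
Our first tool is an explicit version of the inner perturbation in \cite{CD} and \cite[Lemma 2.3]{EK1}, together with a criterion for injectivity.

\begin{lemma}[Volume-preserving tubes]\label{lem:tube}
For $M\ge1$ there are $\theta,C>0$, depending only on $M$ and $\omega$, with the following property. Let $0<\eps\le\theta\ell$, and let $P\in C^\infty([0,L];\Sl(3))$ and $\gamma:[0,L]\to\R^3$ satisfy $\gamma'=Pe_1$ and
\begin{equation}\label{frame}
|P|+\ell|P'|+\ell^2|P''|\le M.
\end{equation}
Then there is $u\in C^\infty(\overline\Omega;\R^3)$ with
\[
\det\nabla^\eps u=1,\qquad|u-\gamma|\le C\eps,\qquad|\nabla^\eps u-P|\le C\eps/\ell,
\]
and $\nabla^\eps u=P$ wherever $P$ is locally constant. Moreover, $u\in\A_\eps$ if
\begin{equation}\label{chord}
|\gamma(t)-\gamma(s)|\ge M^{-1}\min\{|t-s|,\ell\}\qquad\text{for all }s,t\in[0,L].
\end{equation}
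\end{lemma}

\begin{proof}
Let $B\subset\R^2$ be a closed disc around the origin containing $\omega$. We work on the convex set $V=[0,L]\times\eps B$ and set $u(x)=v(x_1,\eps\tilde x)$.

\textit{Step 1: Construction.} For $j=2,3$ let $\kappa_j=\det(P'e_j|Pe_2|Pe_3)$. Then $|\kappa_j|\le C/\ell$ and $|\kappa_j'|\le C/\ell^2$. The function
\[
\Theta(a,b)=\frac{2}{1+a+\sqrt{(1+a)^2+2b}}
\]
is smooth for $|a|,|b|\le\frac18$ and satisfies $\Theta(0,0)=1$ and $(1+a)\Theta+\frac12b\Theta^2=1$. For small $\theta$ we may define on $V$
\begin{equation}\label{tube}
\begin{aligned}
\varphi(y)&=y_3\,\Theta\bigl(\kappa_2(y_1)y_2,\kappa_3(y_1)y_3\bigr),\\
v(y)&=\gamma(y_1)+y_2P(y_1)e_2+\varphi(y)P(y_1)e_3.
\end{aligned}
\end{equation}
Then $(1+\kappa_2y_2)\varphi+\frac12\kappa_3\varphi^2=y_3$, so that $(1+\kappa_2y_2+\kappa_3\varphi)\partial_3\varphi=1$. Since
\[
\nabla v=\bigl(Pe_1+y_2P'e_2+\varphi P'e_3+\partial_1\varphi\,Pe_3\ \big|\ Pe_2+\partial_2\varphi\,Pe_3\ \big|\ \partial_3\varphi\,Pe_3\bigr),
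\]
we obtain $\det\nabla v=(1+\kappa_2y_2+\kappa_3\varphi)\partial_3\varphi=1$. Directly from \eqref{tube},
\[
|\varphi|\le C\eps,\qquad|\partial_1\varphi|\le C\eps^2/\ell^2,\qquad|\partial_2\varphi|+|\partial_3\varphi-1|\le C\eps/\ell,
\]
which gives the stated estimates. Where $P$ is locally constant, $\varphi=y_3$ and $\nabla v=P$.

\textit{Step 2: Injectivity.} Assume \eqref{chord}, and let $v(y)=v(z)$. Then $|\gamma(y_1)-\gamma(z_1)|\le C\eps$. For small $\theta$, \eqref{chord} forces $|y_1-z_1|\le C\eps$. Hence $|\nabla v-P(y_1)|\le C\theta$ on the segment from $y$ to $z$. As $|P^{-1}|\le M^2$, it follows that
\[
0=|v(z)-v(y)|\ge(M^{-2}-C\theta)|z-y|.
\]
Thus $y=z$ if $\theta$ is small.
\end{proof}

The second tool provides frames to which Lemma~\ref{lem:tube} applies. The polygon with derivative $Fe_1$ may cross itself, reverse its direction, or run through the same segment many times. The proof is in the appendix.

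\begin{lemma}[Embedded centre lines]\label{lem:centre}
Let $D\subset\Sl(3)$ be connected and relatively open, and let $F:(0,L)\to D$ be piecewise constant with jump points $t_1<\dots<t_N$. There are a compact set $D'\subset D$ and $M\ge1$ with the following property. For every small $\ell>0$ there is $P\in C^\infty([0,L];D')$ such that $P=F$ outside $\bigcup_n[t_n-\ell,t_n+\ell]$, and \eqref{frame} and \eqref{chord} hold with $\gamma'=Pe_1$.
\end{lemma}

Finally, we quote two results. The first is used only in Section~\ref{sec:crit}.

\begin{lemma}[Koumatos, Rindler \& Wiedemann]\label{lem:KRW}
There is $C>0$ such that for every bounded open set $V\subset\R^3$ and every $w\in H^1(V;\R^3)$, there is $\tilde w\in w+H_0^1(V;\R^3)$ with $\det\nabla\tilde w=1$ a.e.\ and
\[
\int_V|\nabla\tilde w|^2\dd y\le C\int_V\bigl(1+|\nabla w|^2\bigr)\dd y.
\]
\end{lemma}

\begin{proof}
On the unit cube, apply \cite[Proposition 4.5]{KRW} with integrability exponent $2$ and the constraint function $|\det F-1|$ of growth $3$; its hypothesis is verified in \cite[Section 5]{KRW}. This yields $\tilde w$ with the same boundary values as $w$, with determinant one, and with
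\[
\int|\nabla\tilde w-\nabla w|^2\dd y\le C\int|\det\nabla w-1|^{2/3}\dd y.
\]
By scaling, the same constant works on every cube. Exhaust $V$ by disjoint cubes and add the corrections.
\end{proof}

The second is the rigidity estimate of Friesecke, James \& M\"uller \cite[Theorem 3.1]{FJM}. If $V\subset\R^3$ is a bounded Lipschitz domain and $w\in H^1(V;\R^3)$, there is $R\in\SO(3)$ with
\begin{equation}\label{FJM}
\int_V|\nabla w-R|^2\dd y\le C(V)\int_V\delta^2(\nabla w)\dd y.
\end{equation}

\section{The regime $0\le\alpha<1$}

In this range, the string models require no information on the wells or on the growth of $W$ from above.

\begin{theorem}\label{thm:sub}
Let $W$ satisfy (A1) and (A2). Then $(\I^\alpha_\eps)_\eps$ $\Gamma$-converges to $\I^0$ if $\alpha=0$, and to $\I^+$ if $0<\alpha<1$. Every $u$ with finite limit energy has a recovery sequence with $u_\eps\in\A_\eps$. Sequences with zero mean and bounded energy are relatively weakly compact in $H^1(\Omega;\R^3)$.
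\end{theorem}

Consequently, the limit does not change if $\I_\eps^\alpha$ is restricted to any class containing $\A_\eps$, for instance by the Ciarlet--Ne\v{c}as condition.

\begin{proof}
\textit{Part I: Lower bound and compactness.} This part is classical, cf.~\cite{ABP,EK1}. It uses only (A1) and is valid for all $\alpha\ge0$.

Compactness follows from \eqref{coerc}. Let $u_\eps\weakly u$ have bounded energy. By \eqref{coerc} again, $\partial_2u=\partial_3u=0$. The function $\Wc$ is convex, nonnegative and lower semicontinuous, so
\[
\liminf_{\eps\to0}\int_\Omega W(\nabla^\eps u_\eps)\dd x\ge\liminf_{\eps\to0}\int_\Omega\Wc(\partial_1u_\eps)\dd x\ge\I^0(u).
\]
This is the lower bound for $\alpha=0$. For $\alpha>0$ the left-hand side vanishes, and Lemma~\ref{lem:relax}\,a) gives $\I^+(u)=0$.

\textit{Part II: Upper bound.}

\textit{Step 1: Polygons.} Let $F:(0,L)\to D$ be piecewise constant and let $p'=Fe_1$. We claim that there are $u_\eps\in\A_\eps$ with $u_\eps\to p$ uniformly and
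\begin{equation}\label{polygon}
\int_\Omega W(\nabla^\eps u_\eps)\dd x\le|\omega|\int_0^LW(F)\dd x_1+C\eps.
\end{equation}
Take $D'$ and $M$ from Lemma~\ref{lem:centre}, and then $\theta$ and $C$ from Lemma~\ref{lem:tube}. Decrease $\theta$ until
\[
D''=\{G\in\Sl(3):\dist(G,D')\le C\theta\}
\]
is contained in $D$. Apply both lemmas with $\ell=\eps/\theta$ and $\gamma(0)=p(0)$. The resulting $u_\eps\in\A_\eps$ satisfies $\nabla^\eps u_\eps\in D''$ everywhere. Moreover, $\nabla^\eps u_\eps=F$ outside a set of measure $O(\eps)$. Since $W$ is bounded on the compact set $D''$, we obtain \eqref{polygon}. Finally, $|\gamma-p|\le C\eps$, and hence $|u_\eps-p|\le C\eps$.

\textit{Step 2: The general case.} Let $u$ have finite limit energy. If $\alpha>0$, this means $\I^0(u)=0$. Apply Step~1 to the polygons $u_j$ of Lemma~\ref{lem:relax}\,b). We obtain $u_{j,\eps}\in\A_\eps$ with $u_{j,\eps}\to u_j$ uniformly and
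\[
\I^\alpha_\eps(u_{j,\eps})\le\eps^{-\alpha}\I^0(u)+C_j\eps^{1-\alpha}.
\]
As $\alpha<1$, Remark~\ref{rem:diag} concludes the proof.
\end{proof}

\section{The regime $\alpha=1$}\label{sec:crit}

Assume (A1) and (A3) in this section. By \eqref{blow}, we have to describe deformations of long cylinders with bounded total energy.

A \emph{segment} is a map $w\in H^1(Z_T;\R^3)$, with $T>0$, whose energy $E(w)=\int_{Z_T}W(\nabla w)\dd y$ is finite. Its \emph{length} is $T(w)=T$. For $t\in[0,T]$, let $\bar w(t)$ be the mean value of the trace $w(t,\cdot)$. We call $w[t]=w(t,\cdot)-\bar w(t)$ the \emph{profile} at $t$, and $\Delta(w)=\bar w(T)-\bar w(0)$ the \emph{displacement}. By (A1),
\begin{equation}\label{displ}
|\Delta(w)|\le C\bigl(T(w)+E(w)\bigr).
\end{equation}
The segment \emph{joins} $\phi$ to $\psi$ if $w[0]=\phi$ and $w[T]=\psi$. It is a \emph{loop at} $\phi$ if also $\psi=\phi$. Segments with matching profiles can be concatenated after a translation. Their lengths, displacements and energies then add.

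We equip the set of profiles
\[
X=\Bigl\{\phi\in H^1(\omega;\R^3):\ \int_\omega\phi\dd\tilde x=0,\ \int_\omega|\nabla\phi|^2\dd\tilde x\le c_0(|\omega|+2)\Bigr\}
\]
with the $L^2$ distance, which makes it compact. By (A1) and Fubini's theorem,
\begin{equation}\label{slice}
\int_{(t,t+1)\times\omega}W(\nabla w)\dd y\le1\quad\Longrightarrow\quad w[s]\in X\ \text{ for some }s\in(t,t+1).
\end{equation}
For $\phi,\psi\in X$, define the \emph{transition cost} and the set of \emph{free slopes} by
\begin{align*}
d(\phi,\psi)&=\inf\{E(w):w\text{ joins }\phi\text{ to }\psi\},\\
\Xi(\phi)&=\Bigl\{\lim_{k\to\infty}\frac{\Delta(w_k)}{T(w_k)}:\ w_k\text{ loops at }\phi,\ T(w_k)\to\infty,\ E(w_k)\to0\Bigr\}.
\end{align*}
The cost $d$ need not be symmetric. The set $\Xi(\phi)$ is closed and may be empty. For any map $\sigma:(0,L)\to X$, let
\[
\Var(\sigma)=\sup\Bigl\{\sum_{i=1}^nd(\sigma(t_{i-1}),\sigma(t_i)):\ 0<t_0<\dots<t_n<L\Bigr\}.
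\]

\begin{theorem}\label{thm:crit}
Let $W$ satisfy (A1) and (A3). Then $(\I_\eps^1)_\eps$ $\Gamma$-converges to the functional given for $u\in H^1(0,L;\R^3)$ by
\[
\Icr(u)=\inf\bigl\{\Var(\sigma):\ \sigma:(0,L)\to X,\ u'(t)\in\Xi(\sigma(t))\text{ for a.e. }t\bigr\},
\]
where $\inf\emptyset=\infty$. The infimum is attained whenever it is finite. Sequences with zero mean and bounded energy are relatively weakly compact.
\end{theorem}

The definition of $\Xi$ involves only one sequence of lengths. Part c) of the next lemma shows that every large length will do. This is why the $\Gamma$-limit exists along the whole family $\eps\to0$.

\begin{lemma}\label{lem:cost}
a) Let $\phi,\psi\in X$ and $T>0$ with $T\ge\|\phi-\psi\|_{L^2}$. Then a segment of length $T$ and energy at most $CT$ joins $\phi$ to $\psi$. The cost $d$ vanishes on the diagonal, satisfies the triangle inequality, and is Lipschitz continuous on $X\times X$.

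b) For every $\eta>0$ there is $T_\eta$ such that any $\phi,\psi\in X$ are joined by a segment of length at most $T_\eta$ and energy at most $d(\phi,\psi)+\eta$.

c) Let $\xi\in\Xi(\phi)$ and $0<\eta\le1$. For every sufficiently large $T$ there is a loop $w$ at $\phi$ with
\[
E(w)\le\eta,\qquad T\le T(w)\le(1+\eta)T,\qquad|\Delta(w)-T\xi|\le\eta T.
\]
\end{lemma}

\begin{proof}
a) The interpolation $w(y)=(1-y_1/T)\phi(\tilde y)+(y_1/T)\psi(\tilde y)$ satisfies
\[
\int_{Z_T}|\nabla w|^2\dd y\le T^{-1}\|\phi-\psi\|_{L^2}^2+CT\le CT.
\]
Lemma~\ref{lem:KRW} and (A3) give the required segment. Hence $d(\phi,\psi)\le C\|\phi-\psi\|_{L^2}$. The triangle inequality follows by concatenation, and these two facts imply the Lipschitz continuity.

b) Choose a sufficiently fine finite net in $X$, and fix an almost optimal segment for each ordered pair of its points. Connect $\phi$ and $\psi$ to the net by a).

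c) Let $n\in\N$, $\eta'=\eta/(5n)$ and $S=T/n\ge1$. Take loops $w_k$ as in the definition of $\Xi(\phi)$, with $E(w_k)\le\eta'$, and let $m=\lfloor T(w_k)/(S+1)\rfloor-1$. By \eqref{slice}, there are points
\[
s_i\in\bigl(i(S+1),\,i(S+1)+1\bigr)\quad\text{with}\quad\chi_i=w_k[s_i]\in X,\qquad i=0,\dots,m.
\]
Cutting the loop $w_k$ at $s_i$ shows that
\begin{equation}\label{near}
d(\phi,\chi_i)\le\eta',\qquad d(\chi_i,\phi)\le\eta'.
\end{equation}
The piece of $w_k$ between $s_{i-1}$ and $s_i$ has length in $(S,S+2)$. By \eqref{displ}, its displacement $\Delta_i$ satisfies $|\Delta_i|\le CS$, where $C$ depends only on $W$ and $\omega$. Likewise, $|\sum_i\Delta_i-\Delta(w_k)|\le CS$. Hence the average $\bar\Delta=\frac1m\sum_{i=1}^m\Delta_i$ tends to $(S+1)\xi$ as $k\to\infty$. Fix $k$ with $|\bar\Delta-(S+1)\xi|\le1$.

If $i_1,\dots,i_n$ are chosen independently and uniformly from $\{1,\dots,m\}$, the expectation of $|\sum_l\Delta_{i_l}-n\bar\Delta|^2$ is at most $nC^2S^2$. Some choice of indices therefore satisfies
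\[
\Bigl|\sum_{l=1}^n\Delta_{i_l}-T\xi\Bigr|\le\frac{CT}{\sqrt n}+n(1+|\xi|).
\]
By b) and \eqref{near}, each chosen piece extends to a loop at $\phi$ of energy at most $5\eta'$, with additional length at most $2T_{\eta'}$. Let $w$ be the concatenation of these $n$ loops. Then $E(w)\le\eta$ and, by \eqref{displ},
\[
T\le T(w)\le T+C',\qquad|\Delta(w)-T\xi|\le CT/\sqrt n+C',
\]
where $C'$ does not depend on $T$. Choose first $n$ with $C/\sqrt n\le\eta/2$, and then $T\ge\max\{n,2C'/\eta\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
\textit{Part I: Lower bound and compactness.} Compactness follows from \eqref{coerc}. Let $u_\eps\weakly u$, and pass to a subsequence with $\I^1_\eps(u_\eps)\to m<\infty$. Then $u\in H^1(0,L;\R^3)$, and the cross-section averages of $u_\eps$ converge uniformly to $u$. We construct an admissible $\sigma$ with $\Var(\sigma)\le m$.

\textit{Step 1: The limit profile.} Let $w_\eps$ be the blow-up of $u_\eps$. We may assume that the measures
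\[
\mu_\eps(B)=\eps^{-1}\int_{B\times\omega}W(\nabla^\eps u_\eps)\dd x
\]
converge weakly$^*$ on $[0,L]$ to a measure $\mu$ of mass $m$. Choose a countable dense set $J\subset(0,L)$ containing no atom of $\mu$.

For $t\in J$ we have $\mu_\eps([t,t+\eps])\to0$. By \eqref{slice}, for small $\eps$ there is $\tau_\eps(t)\in(t/\eps,t/\eps+1)$ with $w_\eps[\tau_\eps(t)]\in X$. Along a diagonal subsequence, these profiles converge to some $\sigma(t)\in X$ for every $t\in J$.

For $s<t$ in $J$, restrict $w_\eps$ to the part between $\tau_\eps(s)$ and $\tau_\eps(t)$. Attach segments of vanishing length and energy from Lemma~\ref{lem:cost}\,a) at both ends. This gives segments $w_\eps^{s,t}$ that join $\sigma(s)$ to $\sigma(t)$ and satisfy
\begin{equation}\label{pieces}
E(w_\eps^{s,t})\to\mu((s,t]),\qquad\eps T(w_\eps^{s,t})\to t-s,\qquad\eps\Delta(w_\eps^{s,t})\to u(t)-u(s).
\end{equation}
In particular,
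\begin{equation}\label{dmu}
d(\sigma(s),\sigma(t))\le\mu((s,t]).
\end{equation}
For $t\notin J$, let $\sigma(t)$ be any cluster point of $\sigma(s)$ as $J\ni s\downarrow t$. Since $d$ is continuous, \eqref{dmu} extends to all $s<t$ in $(0,L)$. Hence $\Var(\sigma)\le m$.

\textit{Step 2: Two-sided continuity.} For each $\phi\in X$, \eqref{dmu} and the triangle inequality show that
\[
t\mapsto d(\phi,\sigma(t))-\mu([0,t])\qquad\text{and}\qquad t\mapsto-d(\sigma(t),\phi)-\mu([0,t])
\]
are nonincreasing. Apply this to a countable dense set of profiles $\phi$. For all but countably many $t$, we find that $\mu(\{t\})=0$ and that $d(\phi,\sigma(\cdot))$ and $d(\sigma(\cdot),\phi)$ are continuous at $t$ for each of these $\phi$. Because $d$ is Lipschitz, this continuity holds for every $\phi\in X$. The choice $\phi=\sigma(t)$ gives
\begin{equation}\label{cont}
d(\sigma(t),\sigma(s))+d(\sigma(s),\sigma(t))\to0\qquad\text{as }s\to t.
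\end{equation}

\textit{Step 3: Admissibility.} Let $t$ be such a point, and assume that $u$ is differentiable at $t$. Choose $s_k,t_k\in J$ with $s_k<t<t_k$ and $s_k,t_k\to t$. By \eqref{cont}, there are segments joining $\sigma(t)$ to $\sigma(s_k)$ and $\sigma(t_k)$ to $\sigma(t)$, independent of $\eps$, whose total energy $\eta_k$ tends to zero. Together with $w_\eps^{s_k,t_k}$ they form a loop at $\sigma(t)$.

Let $\eps\to0$ with $k$ fixed. By \eqref{pieces}, the length of this loop tends to infinity, its energy tends to $\mu((s_k,t_k])+\eta_k$, and the ratio of displacement to length tends to
\[
\frac{u(t_k)-u(s_k)}{t_k-s_k}.
\]
Letting $k\to\infty$ shows that $u'(t)\in\Xi(\sigma(t))$. Thus $\sigma$ is admissible and $\Icr(u)\le m$.

\textit{Part II: Upper bound.} Let $\sigma$ be admissible for $u$, with $\Var(\sigma)<\infty$.

\textit{Step 1: Discretization.} Divide $(0,L)$ into $j$ equal open intervals $I_1,\dots,I_j$. By Markov's inequality, there are $t_i\in I_i$ with $u'(t_i)\in\Xi(\sigma(t_i))$ such that
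\[
r_j:=\sum_{i=1}^j\int_{I_i}|u'(s)-u'(t_i)|\dd s\le\sum_{i=1}^j\frac2{|I_i|}\int_{I_i}\int_{I_i}|u'(s)-u'(t)|\dd s\dd t.
\]
The right-hand side tends to zero as $j\to\infty$, by density of continuous functions in $L^1$.

\textit{Step 2: Concatenation.} For small $\eps$, Lemma~\ref{lem:cost}\,c) with $T=L/(j\eps)$ and $\eta=j^{-2}$ provides loops $w_i$ at $\sigma(t_i)$ for the slopes $u'(t_i)$. Link $w_i$ to $w_{i+1}$ by a segment, independent of $\eps$, of energy at most $d(\sigma(t_i),\sigma(t_{i+1}))+j^{-2}$. The concatenation $w$ has length at least $L/\eps$. Translate it so that $\eps\bar w(0)=u(0)$, and set $u_{j,\eps}(x)=\eps w(x_1/\eps,\tilde x)$ on $\Omega$. By \eqref{blow},
\[
\I^1_\eps(u_{j,\eps})\le\Var(\sigma)+2/j.
\]
If $w_i$ starts at $y_1=a_i$, then
\[
\limsup_{\eps\to0}\Bigl(\bigl|\eps a_i-\tfrac{(i-1)L}j\bigr|+\bigl|\eps\bar w(a_i)-u\bigl(\tfrac{(i-1)L}j\bigr)\bigr|\Bigr)\le r_j+2Lj^{-2}.
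\]
Moreover, \eqref{displ} gives $\eps|\bar w(s)-\bar w(t)|\le C\eps(|s-t|+\Var(\sigma)+2)$ for all $s,t$. Hence the cross-section averages of $u_{j,\eps}$ converge uniformly to $u$ when first $\eps\to0$ and then $j\to\infty$. By \eqref{coerc} and Poincar\'e's inequality, $u_{j,\eps}$ differs from its cross-section average by $O(\eps)$ in $L^2$.

Remark~\ref{rem:diag}, applied along a minimizing sequence of maps $\sigma$, now yields a recovery sequence. Applying Part~I to this sequence shows that the infimum is attained.
\end{proof}

We can now say exactly when the string model persists at the critical exponent.

\begin{corollary}
Assume (A1), (A3) and $K\neq\emptyset$. Then $\Icr=\I^+$ if and only if $(Ke_1)^{\rm c}\subset\Xi(\phi)$ for some $\phi\in X$.
\end{corollary}

\begin{proof}
We always have $\Icr\ge\I^+$, by Part~I of the proof of Theorem~\ref{thm:sub}. If $\phi$ exists, the constant map $\sigma=\phi$ gives equality.

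Conversely, let $\Icr=\I^+$. Choose a countable dense subset $\{\xi_k\}$ of $(Ke_1)^{\rm c}$, and $u$ with $\I^+(u)=0$ such that each set $\{u'=\xi_k\}$ has positive measure in every interval. There is an admissible $\sigma$ with $\Var(\sigma)=0$. Then \eqref{dmu} holds with $\mu=0$, so \eqref{cont} holds at some $t$. For each $k$ there are points $s$ arbitrarily close to $t$ with $\xi_k\in\Xi(\sigma(s))$. By \eqref{cont}, long loops at $\sigma(s)$ extend to loops at $\sigma(t)$ at a cost that vanishes as $s\to t$. Hence $\xi_k\in\Xi(\sigma(t))$ for all $k$, and this set is closed.
\end{proof}

\begin{remark}
Theorem~\ref{thm:crit} and its proof also apply to compressible densities that satisfy (A1) and a quadratic upper bound on all of $\R^{3\times3}$. In that case Lemma~\ref{lem:KRW} is not needed. In the incompressible case, this lemma relies on the determinant being understood pointwise in $H^1$, as it is in \cite{EK1}. The maps it produces may be discontinuous.
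\end{remark}

\section{The regime $1\le\alpha<2$}

A single rotation-invariant well with maximal axial stretch is enough to recover the string model beyond $\alpha=1$. The other wells play no role.

\begin{theorem}\label{thm:super}
Let $W$ satisfy (A1) and (A4), and let $0<\alpha<q$. Then $(\I^\alpha_\eps)_\eps$ $\Gamma$-converges to $\I^+$, and $(Ke_1)^{\rm c}$ is the closed ball of radius $\Lambda=|Ue_1|$. Every $u$ with $\I^+(u)=0$ has a recovery sequence with $u_\eps\in\A_\eps$. Sequences with zero mean and bounded energy are relatively weakly compact.
\end{theorem}

For $q=2$, and in particular in the situation of Remark~\ref{rem:hyp}\,b), this covers the whole range $0<\alpha<2$. If $K=\emptyset$, the limit is $\I^+\equiv\infty$ by the lower bound alone.

\begin{proof}
\textit{Part I: Lower bound and compactness.} See Part~I of the proof of Theorem~\ref{thm:sub}. The formula for $(Ke_1)^{\rm c}$ follows from $\SO(3)U\subset K$ and the choice of $U$.

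\textit{Part II: Upper bound.} Let $|u'|\le\Lambda$ a.e.

\textit{Step 1: Embedded curves of constant speed.} We show that $u$ is a uniform limit of smooth embedded curves of speed $\Lambda$. Apply Lemma~\ref{lem:relax}\,b) to the density that is zero on $\SO(3)U$ and infinite elsewhere. This reduces the claim to a polygon $p$ with $|p'|=\Lambda$.

Take smooth $p_k\to p$ in $H^1$. The difference quotients and derivatives of $p_k$ form the image of $[0,L]^2$ under the smooth map
\[
(s,t)\mapsto\int_0^1p_k'(s+r(t-s))\dd r.
\]
This image is a compact null set in $\R^3$. Choose $z_k\to0$ outside it and replace $p_k(t)$ by $p_k(t)-tz_k$. Then $|p_k(t)-p_k(s)|\ge c_k|t-s|$ for some $c_k>0$. Set
\[
L_k=\int_0^L|p_k'|\dd s,\qquad\tau_k(t)=\frac L{L_k}\int_0^t|p_k'|\dd s,\qquad\gamma_k=\frac{\Lambda L}{L_k}\,p_k\circ\tau_k^{-1}.
\]
Then $L_k\to\Lambda L$, and $\tau_k$ converges uniformly to the identity. The curves $\gamma_k$ are smooth and bi-Lipschitz, have speed $\Lambda$, and converge uniformly to $p$.

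\textit{Step 2: Tubes.} Let $\gamma$ be one of these curves and $\nu=\gamma'/\Lambda$. Solve
\[
R'=(\nu'\otimes\nu-\nu\otimes\nu')R,\qquad R(0)\in\SO(3),\qquad R(0)Ue_1=\gamma'(0).
\]
Then $R(t)\in\SO(3)$ and $R(t)Ue_1=\gamma'(t)$ for all $t$. Lemma~\ref{lem:tube} with $P=RU$ and $\ell=1$ gives $u_\eps\in\A_\eps$ with $u_\eps\to\gamma$ uniformly and
\begin{equation}\label{well}
\dist(\nabla^\eps u_\eps,\SO(3)U)\le C_\gamma\eps.
\end{equation}
By (A4), $\I^\alpha_\eps(u_\eps)=O(\eps^{q-\alpha})$. Remark~\ref{rem:diag} concludes the proof.
\end{proof}

The following examples show that the ranges of $\alpha$ in our theorems cannot be enlarged.

\begin{theorem}\label{thm:sharp}
In each of the following cases, $W=W_0$ on $\Sl(3)$ with $W_0$ continuous, and (A1)--(A3) hold.

a) Let $W_0=\delta^q+\delta^2$ with $1\le q\le2$, and let $\alpha>0$. Then $(\I_\eps^\alpha)_\eps$ $\Gamma$-converges to $\I^+$ if and only if $\alpha<q$.

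b) Let $B=\operatorname{diag}(-1,-1,1)$, and consider the real analytic density
\[
W_0(F)=\frac{|F-\Id|^2\,|F-B|^2}{|F-\Id|^2+|F-B|^2}.
\]
Then $(\I_\eps^\alpha)_\eps$ does not $\Gamma$-converge to $\I^+$ for any $\alpha\ge1$.

c) There is a frame-indifferent $W_0$ with zero set $\SO(3)$ and $\delta^2\le W_0\le1+\delta^2$ such that $(\I_\eps^\alpha)_\eps$ has no $\Gamma$-limit for any $\alpha\in(1,2)$.

d) Let $W_0(F)=\delta^2(F)+|F^Te_3-e_2|$. There is a smooth curve $\gamma$ that is the weak limit of a sequence with $\I^\alpha_\eps(u_\eps)\to0$ for all $\alpha<2$. However, $\liminf_{\eps\to0}\I^1_\eps(u_\eps)>0$ whenever $u_\eps\in\A_\eps$ and $u_\eps\weakly\gamma$.
\end{theorem}

For a) and c) we need a consequence of geometric rigidity.

\begin{lemma}\label{lem:rigid}
Let $u_\eps\weakly u$ in $H^1(\Omega;\R^3)$ and $\int_\Omega(\delta+\delta^2)(\nabla^\eps u_\eps)\dd x\le m\eps$. Then $u\in H^1(0,L;\R^3)$ and $|u'|=1$ a.e., and $u'$ has total variation at most $Cm$.
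\end{lemma}

\begin{proof}
As $\nabla^\eps u_\eps$ is bounded in $L^2$, the limit $u$ depends only on $x_1$. Let $w$ be the blow-up of $u_\eps$, and fix $\zeta\in C_c^\infty(Z_1)$ with integral one. For $0<t<L/\eps-1$ set
\[
f(t)=\int_{Z_1}\zeta(y)\nabla w(y+te_1)\dd y,\qquad e(t)=\int_{Z_1}(\delta+\delta^2)(\nabla w(y+te_1))\dd y.
\]
Then $\int e\dd t\le m$.

Fix $t$. By \eqref{FJM}, there is $R\in\SO(3)$ such that $G=R^T\nabla w(\cdot+te_1)-\Id$ satisfies $\int_{Z_1}|G|^2\dd y\le Ce(t)$. In particular, $\delta^2(f(t))\le Ce(t)$. Let $H$ be the symmetric part of $G$. If $\Id+A$ is a rotation closest to $\Id+G$, then $|A|\le2|G|$ and $A+A^T=-A^TA$. Hence
\[
|H|\le\delta(\Id+G)+2|G|^2,\qquad\text{so that}\qquad\int_{Z_1}|H|\dd y\le Ce(t).
\]
Since $G$ is a gradient, $\partial_1G_{ij}=\partial_1H_{ij}+\partial_jH_{i1}-\partial_iH_{1j}$ in distributions. Testing with $\zeta$ gives
\[
|f'(t)|=\Bigl|\int_{Z_1}\partial_1\zeta\;G\dd y\Bigr|\le Ce(t).
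\]
The functions $f_\eps(x_1)=f(x_1/\eps)$ therefore have variation at most $Cm$, and $\int\delta^2(f_\eps)\dd x_1\le Cm\eps$. By Helly's theorem, a subsequence converges boundedly a.e.\ to an $\SO(3)$-valued function of variation at most $Cm$. On the other hand,
\[
f_\eps(x_1)e_1=\int_{Z_1}\zeta(y)\,\partial_1u_\eps(x_1+\eps y_1,\tilde y)\dd y
\]
converges to $u'$ in distributions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
In a), b) and c), the constant map $u=0$ satisfies $\I^+(0)=0$.

a) For $\alpha<q$, apply Theorem~\ref{thm:super}. For $\alpha\ge q$, H\"older's inequality shows that every weakly convergent sequence of bounded energy satisfies the hypothesis of Lemma~\ref{lem:rigid}. No such sequence can converge to $0$.

b) The density is comparable to $\dist^2(\cdot,\{\Id,B\})$, and $\Id,B\in\SO(3)$. Let $u_\eps\weakly u$ with $\I^1_\eps(u_\eps)$ bounded, and let $w$ be the blow-up of $u_\eps$. Denote by $e_k$ the energy of $w$ in the cell $V_k=(k,k+2)\times\omega$, for integers $0\le k\le L/\eps-2$. The rotation given by \eqref{FJM} on $V_k$ has squared distance at most $Ce_k$ from $\{\Id,B\}$. Hence there is $A_k\in\{\Id,B\}$ with
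\[
\int_{V_k}|\nabla w-A_k|^2\dd y\le Ce_k.
\]
Neighbouring cells overlap, so $|A_{k+1}-A_k|^2\le C(e_k+e_{k+1})$. Since $\sum_ke_k$ is bounded, so is the number of indices with $A_{k+1}\ne A_k$. Up to an error that vanishes in $L^2$ away from $x_1=L$, the derivative $\partial_1u_\eps$ is thus a step function with values $\pm e_1$ and a bounded number of jumps. It follows that $|u'|=1$ a.e., and $u\ne0$. As $\I^\alpha_\eps\ge\I^1_\eps$ for $\alpha\ge1$, the claim follows.

c) Let $t_1=\frac12$ and $t_{k+1}=t_k^{2k}$. Define $g(t)=t^2$ for $t\ge t_1$ and for $t\in\{0,t_2,t_3,\dots\}$, and let $g$ be affine on each interval $[t_{k+1},t_k]$. Then $g$ is continuous, increasing and convex, and $t^2\le g(t)\le1+t^2$. Set $W_0=g(\delta)$ and fix $\alpha\in(1,2)$.

First take $\eps_k=t_k^k$. By convexity, $g(t)\ge t_k(t-t_{k+1})$ for all $t\ge0$. Hence $\delta+\delta^2\le\eps_k^2+2\eps_k^{-1/k}W_0$, and
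\[
\eps_k^{-1}\int_\Omega(\delta+\delta^2)(\nabla^{\eps_k}u)\dd x\le|\Omega|\eps_k+2\eps_k^{\alpha-1-1/k}\,\I^\alpha_{\eps_k}(u).
\]
By Lemma~\ref{lem:rigid}, the lower $\Gamma$-limit along $(\eps_k)_k$ is infinite at $0$.

Now take $\eps_k'=t_k/k$. The maps in \eqref{well}, with $U=\Id$, satisfy $\delta(\nabla^{\eps_k'}u_{\eps_k'})\le t_k$ once $k\ge C_\gamma$. Their energy is then at most $|\Omega|k^\alpha t_k^{2-\alpha}$, which tends to zero because $t_k\le2^{-k}$. Letting $\gamma\to0$ and using Remark~\ref{rem:diag}, we see that the upper $\Gamma$-limit along $(\eps_k')_k$ vanishes at $0$.

d) Let $\gamma:[0,L]\to\R^2\times\{0\}$ be a smooth curve of unit speed with $\gamma(s_0)=\gamma(t_0)=0$ for two distinct interior points. Assume that $\gamma'=e_1$ near $s_0$ and $\gamma'=e_2$ near $t_0$. Apply Lemma~\ref{lem:tube} with $\ell=1$ and $P=(\gamma'|e_3|\gamma'\times e_3)\in\SO(3)$. By \eqref{tube}, the third component of the resulting map is exactly $\eps x_2$. The second term of $W_0$ therefore vanishes, and the energy is $O(\eps^{2-\alpha})$.

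Suppose now that $u_\eps\in\A_\eps$, $u_\eps\weakly\gamma$ and $\I^1_\eps(u_\eps)\to0$ along a subsequence. Then
\[
\int_\Omega\bigl|\nabla(\eps^{-1}u_{\eps,3}-x_2)\bigr|\dd x\le\eps^{-1}\int_\Omega|(\nabla^\eps u_\eps)^Te_3-e_2|\dd x\to0.
\]
For suitable constants $c_\eps$, the injective continuous maps
\[
\hat u_\eps=(u_{\eps,1},\,u_{\eps,2},\,\eps^{-1}u_{\eps,3}-c_\eps)
\]
thus converge to $\hat u=(\gamma_1,\gamma_2,x_2)$. The convergence is weak in $H^1$ for the first two components and strong in $W^{1,1}$ for the third. For small $r>0$, consider the disjoint rectangles
\[
S_1=[s_0-r,s_0+r]\times[-2r,r]\times\{0\},\qquad S_2=[t_0-r,t_0+r]\times[-r,2r]\times\{0\}
\]
in $\Omega$. Their images under $\hat u$ are $[-r,r]\times\{0\}\times[-2r,r]$ and $\{0\}\times[-r,r]\times[-r,2r]$. The boundary curves of these images have linking number $\pm1$. This remains true after a small translation of $S_1$ and $S_2$.

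By Fubini's theorem and Fatou's lemma, we can choose the translation and a subsequence so that the following holds on both boundary curves: the first two components of $\hat u_\eps$ are bounded in $H^1$ and converge in $L^2$, and the third converges in $W^{1,1}$. Then $\hat u_\eps\to\hat u$ uniformly on these curves. Hence $\hat u_\eps(\partial S_1)$ and $\hat u_\eps(\partial S_2)$ have linking number $\pm1$ for small $\eps$. But by injectivity, the first curve bounds the disc $\hat u_\eps(S_1)$, which does not meet the second. This is a contradiction.
\end{proof}

\begin{remark}
For $W_0=\delta+\delta^2$, Lemma~\ref{lem:rigid} and \eqref{polygon} show that $0<\Icr(u)<\infty$ for every polygon $u$ of unit speed with at least one corner. The critical limit can therefore take finite positive values, unlike $\I^+$.
\end{remark}

\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:centre}]
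The case $N=0$ is trivial. Otherwise, we smooth the jumps on the scale $\ell$ and then shift the $n$-th straight piece by $n\ell z$, for a single suitable vector $z$. Below, $C$ does not depend on $\ell$, $z$, or the small parameter $c$ of Step~3.

\textit{Step 1: A family of frames.} Let $F_0,\dots,F_N$ be the successive values of $F$. Since $D$ is a connected manifold, there is a smooth path $Q:[0,N]\to D$ with $Q(n)=F_n$. Fix a smooth nondecreasing $\psi$ with $\psi=0$ on $(-\infty,-1]$ and $\psi=1$ on $[1,\infty)$. Let $\ell$ be so small that the intervals $[t_n-\ell,t_n+\ell]$ are disjoint and contained in $(0,L)$. Set
\[
h(t)=\sum_{n=1}^N\psi\Bigl(\frac{t-t_n}\ell\Bigr),\qquad g(t)=\int_0^tQ(h(s))e_1\dd s,\qquad\gamma_z=g+\ell hz.
\]
For $z$ in the ball $B_\rho\subset\R^3$ of radius $\rho\le1$, define
\[
P_z=\bigl(\gamma_z'\,\big|\,Q(h)e_2\,\big|\,J_z^{-1}Q(h)e_3\bigr),\qquad J_z=\det\bigl(\gamma_z'\,\big|\,Q(h)e_2\,\big|\,Q(h)e_3\bigr).
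\]
We have $|\ell h'|\le\|\psi'\|_\infty$ and $J_z=1+O(\rho)$. For small $\rho$, independent of $\ell$, the frame $P_z$ therefore takes values in a fixed compact set $D'\subset D$. It satisfies \eqref{frame} uniformly in $\ell$ and $z$, and it equals $F$ outside the intervals $[t_n-\ell,t_n+\ell]$. It remains to choose $z$ so that \eqref{chord} holds.

\textit{Step 2: Pairs with close values of $h$.} Let $m=\min|Qe_1|>0$. Choose $\beta>0$ such that $|Q(a)-Q(b)|\le m/4$ whenever $|a-b|\le\beta$, and assume $\rho\|\psi'\|_\infty\le m/4$. Let $s<t$ with $h(t)-h(s)\le\beta$. Since $h$ is monotone, $|\gamma_z'-Q(h(s))e_1|\le m/2$ on $[s,t]$. Hence
\[
|\gamma_z(t)-\gamma_z(s)|\ge\tfrac m2(t-s)\qquad\text{for every }z\in B_\rho.
\]

\textit{Step 3: The remaining pairs.} Let $0<c<1$. Call $z\in B_\rho$ \emph{bad} if there are $s<t$ with
\begin{equation}\label{bad}
h(t)-h(s)>\beta\qquad\text{and}\qquad|\gamma_z(t)-\gamma_z(s)|\le c\ell.
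\end{equation}
We show that the bad set has measure at most $Cc$.

Cover $[0,L]$ by $N+1$ \emph{long} intervals, on which $g$ is affine and $h$ is constant, and at most $C/c$ \emph{short} intervals of length at most $c\ell$. On a short interval, both $g/\ell$ and $h$ oscillate by at most $Cc$. Fix two intervals $I,I'$ of the cover, and let $k\in\{0,1,2\}$ be the number of long ones among them.

Suppose that some $s_0\in I$ and $t_0\in I'$ satisfy $a:=h(t_0)-h(s_0)>\beta$; otherwise this pair of intervals produces no bad $z$. If \eqref{bad} holds with $s\in I$ and $t\in I'$, then
\[
\Bigl|az+\frac{g(t)-g(s)}\ell\Bigr|\le Cc.
\]
The vectors $(g(t)-g(s))/\ell$ with $s\in I$ and $t\in I'$ lie within distance $Cc$ of a fixed affine subspace of dimension at most $k$. Since $a>\beta$, the same is true of all these $z$, with another such subspace. They therefore lie in a subset of $B_\rho$ of measure at most $Cc^{3-k}$.

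There are at most $Cc^{k-2}$ pairs of intervals of type $k$. Summing over $k=0,1,2$ proves the bound $Cc$. Now fix $c$ with $Cc<|B_\rho|$; this choice does not depend on $\ell$. For each small $\ell$, some $z\in B_\rho$ is not bad. Together with Step~2, this gives \eqref{chord} for $P=P_z$, after increasing $M$ so that $M\ge\max\{2/m,1/c\}$.
\end{proof}

\end{document}
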